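\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\begin{document}

\title{Threshold for aggregate formation in a lattice model of coagulation and fragmentation with mass-dependent diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the lattice model in which a mass $m$ hops at rate $m^{-\alpha}$, coagulates on contact, and loses single particles at rate $w$. Rajesh, Das, Chakraborty and Barma argued that for $\alpha>0$ it has no aggregate at finite density, and obtained its exponents from assumed scaling forms. We prove bounds that need no such assumption. For total mass $M$ on $V$ sites and $\alpha<2$, the mean mass outside the largest cluster is within constant factors of $\min(M,V^{2/(2-\alpha)})$ in every dimension. In one dimension the absence of an aggregate is extended from finite densities to all densities $\rho\ll V^{\alpha/(2-\alpha)}$, which is the optimal range, and the power law of the mass distribution is proved together with its cutoff. We also find a phase transition that the scaling theory does not predict. In one dimension, at $\alpha=2$ and large density, a finite fraction of the sites is left with a mass negligible compared to $\rho$ if $w<1/2$, but not if $w>1/2$.
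\end{abstract}

\maketitle

\section{Introduction}

A change in the dynamics of a nonequilibrium system can push a condensation transition to infinite density. A finite system may then still condense if it holds enough mass. How much mass is needed, and does the answer depend on the dimension? Can a different transition take place at infinite density?

We answer these questions for a model of masses that diffuse at rate $m^{-\alpha}$, coagulate on contact and chip off single particles. Its steady state is not known explicitly, so the methods developed for product measures do not apply \cite{RCG}. We work instead with inequalities that follow from stationarity on a finite lattice.

The case $\alpha=0$ was introduced in Ref.~\cite{MKB}, where a transition to a phase with an infinite aggregate was found. The phase boundary was obtained from the two point correlations in Ref.~\cite{RM}. The closest earlier work is that of Rajesh, Das, Chakraborty and Barma \cite{RDCB}, who treated $\alpha>0$. The values of all the exponents established below were predicted there. To our knowledge they had not been proved in any dimension. Later studies have dealt with flux relations \cite{CRZ} and transport coefficients \cite{CCDDP} for mass-independent diffusion.

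Two of our tools come from earlier work. The first is a quadratic form built from the lattice Green's function, whose stationarity gives the sum rule of Refs.~\cite{RM,RDCB}. Related ideas are used for random walkers moved in an arbitrary order \cite{CTW} and in duality estimates for coagulation equations with diffusion \cite{CDF}. The second is the representation of masses as spacings in one dimension \cite{MKB}. Our main new steps are to apply the quadratic form to an optimally chosen part of the mass, and to the difference between the system and a copy of it that does not fragment.

Section~\ref{s2} defines the model and states the results. Section~\ref{s3} bounds the mass held by small clusters, and Sec.~\ref{s4} determines the critical mass in all dimensions. Section~\ref{s5} treats one dimension, and Sec.~\ref{s6} the transition at $\alpha=2$.

\section{\label{s2}Model and Results}

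\subsection{The model}

Each of the $V=L^d$ sites of a periodic hypercubic lattice, $L\ge3$, carries an integer mass $m_x\ge0$. At an occupied site the whole mass hops to a random neighbor at rate $D_x=m_x^{-\alpha}$, and one unit chips off to a random neighbor at rate $w>0$. Masses on the same site add. We set $D_x=0$ at empty sites. Throughout, $\alpha>0$ and the density $\rho=M/V$ is at least $1$.

Chipping makes this finite Markov chain irreducible, so it has a unique, translation invariant steady state. Its averages and probabilities are written $\av{\cdot}$ and $\Pr$. If $\LL F$ denotes the expected rate of change of a function $F$ of the configuration, then $\av{\LL F}=0$.

Let $S$ be the number of occupied sites and $s=\av{S}/V$. Let $X$ be a site of largest mass, and
\begin{equation}
B=M-m_X
\end{equation}
the mass outside it. We define $\theta=\max(1-\alpha/2,0)$ and
\begin{equation}
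M_V=\begin{cases}V^{2/(2-\alpha)}&\text{for }\alpha<2,\\ \infty&\text{for }\alpha\ge2.\end{cases}
\end{equation}
Thus $M_V^\theta=V$ when $\alpha<2$. The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and $w$, and $f\asymp g$ means $cg\le f\le Cg$. We assume that $V$ exceeds such a constant.

\subsection{Previous results for $\alpha>0$}

Reference~\cite{RDCB} argued that there is no aggregate at any fixed density. The argument supposes that far from an aggregate the system would be in its critical state. For the single site distribution the authors assumed the form $P(m)\approx m^{-\tau}f(m/\rho^\phi)$ on the infinite lattice. On a finite lattice with $M$ above a critical mass $M_c\sim V^{1+\beta}$, they assumed an aggregate together with a power law cut off at $V^\chi$. For $0<\alpha<2$ they deduced
\begin{equation}
\tau=2-\frac\alpha2,\quad \phi=\frac2\alpha,\quad \chi=1+\beta=\frac{2}{2-\alpha}.
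\label{exps}
\end{equation}
For $\alpha>1$ this also required assuming that $\tau$ is monotonic in $\alpha$. The predictions were supported by mean field theory and by simulations in $d=1$, in which $M_c$ was measured as $\av{B}$ at large $M$. For $\alpha\ge2$ the values $\tau=\phi=1$ were proposed for all $w$.

\subsection{Summary of new results}

We prove four statements.

\noindent (i) In every dimension, and for all $M\ge V$,
\begin{equation}
\av{B}\asymp\min(M,M_V).
\label{R1}
\end{equation}
Hence $m_X/M\to1$ in probability if and only if $M/M_V\to\infty$. For $\alpha\ge2$ this never happens. For $\alpha<2$ and $M\ge M_V$, the mean of the second largest mass is also $\asymp M_V$. This establishes $\beta$ and $\chi$.

\noindent (ii) Let $\alpha<2$ and $m_*=\min(\rho^{2/\alpha},M_V)$. In every dimension,
\begin{equation}
\Pr(m\ge K)\le CK^{\alpha/2-1},\quad 1\le K\le M_V.
\label{R2a}
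\end{equation}
In one dimension,
\begin{equation}
\Pr(m\ge K)\asymp K^{\alpha/2-1},\quad 1\le K\le c\,m_*.
\label{R2b}
\end{equation}
The power law cannot continue to $K\gg\rho^{2/\alpha}$, because $\Pr(m\ge K)\le\rho/K$. This establishes $\tau$ and $\phi$ for the cumulative distribution in $d=1$.

\noindent (iii) In one dimension, as $V\to\infty$, $m_X/M\to0$ in probability if and only if $M/M_V\to0$.

\noindent (iv) Let $d=1$ and $\alpha=2$. Let $\xi$ be any limit in distribution of $m/\rho$ along a sequence with $V,\rho\to\infty$. Then $\Pr(\xi>0)>0$, and
\begin{equation}
\Pr(\xi=0)\ \begin{cases}>0&\text{for }w<1/2,\\ =0&\text{for }w>1/2.\end{cases}
\label{R4}
\end{equation}

\section{\label{s3}Bounds on the mass in small clusters}

In Sec.~\ref{s3a} we write the known two point relation as an energy balance. In Sec.~\ref{s3b} we show that a part of the mass obeys the same relation as an inequality. The difference of the two gives the estimates collected in Sec.~\ref{s3c}.

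\subsection{\label{s3a}Energy of a configuration}

Let $\Delta f(x)$ be the average of $f(y)-f(x)$ over the neighbors $y$ of $x$. Let $G$ solve $-\Delta G=\delta_0-1/V$ with $\sum_xG(x)=0$. For a field $\eta$ with spatial mean $\bar\eta$, define the nonnegative quadratic form
\begin{equation}
E(\eta)=\frac12\sum_{x,y}G(x-y)\,\eta_x\eta_y .
\end{equation}
For neighbors $x$ and $y$, the equation for $G$ at the origin gives $E(\delta_y-\delta_x)=\kappa$, where $\kappa=1-1/V$. Moving an amount $q$ from $x$ to a random neighbor therefore changes $E$ on average by
\begin{equation}
q(\bar\eta-\eta_x)+\kappa q^2 .
\label{move}
\end{equation}
For $q=\eta_x$ this equals $\eta_x(\bar\eta-\eta_x/V)$.

Set $T=\sum_xD_xm_x(1-m_x/M)$. By Eq.~(\ref{move}), $\LL E(m)=\rho T-w\rho(V-S)+w\kappa S$, and so
\begin{equation}
\av{T}=wV(1-s)-w\kappa Vs/\rho .
\label{sum}
\end{equation}
This is Eq.~(18) of Ref.~\cite{RDCB}.

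\subsection{\label{s3b}Balance for a part of the mass}

Fix an integer $1\le\Lambda<M$ and put $\lambda=\Lambda/V$. Let $F(m)$ be the minimum of $E(\mu)$ over integer fields with $0\le\mu_x\le m_x$ and $\sum_x\mu_x=\Lambda$. Choose a minimizer $\mu$ for each $m$.

After a move we can bound $F$ from above using any admissible field. When $m_x$ hops, we move $\mu_x$ with it. When a unit chips off $x$, we move one unit of $\mu$ with it if $\mu_x\ge1$, and otherwise leave $\mu$ unchanged. By Eq.~(\ref{move}), chipping then contributes
\[
w\sum_{x:\,\mu_x\ge1}(\lambda-\mu_x+\kappa)\le w[(\lambda+\kappa)S-\Lambda].
\]
Adding the hops, we find
\[
\LL F\le\lambda\sum_xD_x\mu_x\Big(1-\frac{\mu_x}\Lambda\Big)-w\lambda(V-S)+w\kappa S .
\]
We average, divide by $\lambda$, and use $\av{T}\le wV(1-s)$ from Eq.~(\ref{sum}). This gives
\[
\Av{T-\sum_xD_x\mu_x(1-\mu_x/\Lambda)}\le wV^2/\Lambda .
\]
Let $\nu=m-\mu$ and $N=M-\Lambda$. The Cauchy--Schwarz inequality gives $m_x^2/M\le\mu_x^2/\Lambda+\nu_x^2/N$, and hence
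\begin{equation}
\Av{\sum_xD_x\nu_x(1-\nu_x/N)}\le wV^2/\Lambda .
\label{nu}
\end{equation}
Every term on the left is nonnegative.

For $K\ge1$, let $B_K$ be the total mass on the sites $x\ne X$ with $m_x\le K$. Note that $\nu_x(1-\nu_x/N)\ge\frac12\min(\nu_x,N-\nu_x)$. The minimum equals $\nu_x$ at all these sites except possibly one, and at that site
\[
N-\nu_x\ge\nu_X=m_X-\mu_X\ge\nu_x-\mu_X .
\]
The minima therefore add up to at least $B_K-\Lambda$. Since $D_x\ge K^{-\alpha}$ at those of the sites that are occupied, Eq.~(\ref{nu}) yields
\begin{equation}
\av{(B_K-\Lambda)_+}\le 2wV^2K^\alpha/\Lambda ,
\label{key}
\end{equation}
where $u_+=\max(u,0)$. This holds trivially for $\Lambda\ge M$ as well. The choice $\Lambda=\lceil VK^{\alpha/2}\rceil$ gives
\begin{equation}
\av{B_K}\le CVK^{\alpha/2}.
\label{BK}
\end{equation}
The bound does not involve the total mass or the dimension.

\subsection{\label{s3c}Consequences}

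For $\alpha<2$ we split the masses above $K$ into ranges $[2^kK,2^{k+1}K]$ and obtain
\[
V\Pr(m\ge K)\le1+\sum_{k\ge0}\frac{\av{B_{2^{k+1}K}}}{2^kK}\le1+CVK^{-\theta}.
\]
For $K\le M_V$ we have $VK^{-\theta}\ge1$. This proves Eq.~(\ref{R2a}).

Next, let $U_K=\sum_{0<m_x\le K}m_x^{2-\alpha}$. Then
\begin{equation}
\av{U_K}\le CVK^\theta,\quad 1\le K\le M_V .
\label{U}
\end{equation}
For $\alpha\ge2$ this is immediate. For $\alpha<2$, the sites $x\ne X$ with mass in $(K'/2,K']$ contribute at most $CK'^{1-\alpha}\av{B_{K'}}\le CVK'^\theta$, which we sum over $K'=K,K/2,\ldots$. The site $X$ adds at most $K^{2\theta}\le VK^\theta$.

Let $T_K$ be the part of $T$ that comes from sites with $m_x>K$. The term of site $X$ is at most $D_XB$, so
\[
T_K\le2\sum_{x\ne X}\frac{m_x}{\max(m_x,K)^{\alpha}}\le2\sum_{k\ge0}\frac{B_{2^{k+1}K}}{(2^kK)^{\alpha}} .
\]
Thus, for all $\alpha>0$ and $K\ge1$,
\begin{equation}
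T\le KS+T_K,\qquad \av{T_K}\le CVK^{-\alpha/2}.
\label{TK}
\end{equation}

Finally, Eqs.~(\ref{sum}) and (\ref{TK}) give $w\le(K+2w)s+CK^{-\alpha/2}$. Taking $K$ to be a large constant shows that
\begin{equation}
s\ge c .
\label{s}
\end{equation}

\section{\label{s4}Critical mass in all dimensions}

We now prove (i). Section~\ref{s4a} introduces a second configuration, which differs from the true one only while $B$ is large. Its energy balance gives the lower bound on $\av{B}$ in Sec.~\ref{s4b}. The upper bound is derived in Sec.~\ref{s4c}.

\subsection{\label{s4a}A shadow configuration}

Fix an integer $1\le b<M/2$. Call a configuration of mass $M$ \emph{condensed} if $B\le b$. Its largest mass then sits on a unique site, and it stays condensed under hops.

We attach to $m$ a condensed configuration $\tilde m$, whose largest mass is at $\tilde X$. When $m_x$ hops, $\tilde m_x$ makes the same hop. Chipping does not affect $\tilde m$. After any move that leaves $m$ condensed, we \emph{reset} $\tilde m$ to $m$. The pair is a finite Markov chain, and we take any of its steady states. The marginal of $m$ is the steady state of the model.

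The fields $\eta=m-\tilde m$ and $\zeta=m-M\delta_{\tilde X}$ have zero sum and are carried along by hops. Applying Eq.~(\ref{move}) to each, we get
\begin{align}
w\kappa\av{S}&=\Av{\frac1V\sum_xD_x\eta_x^2+w\sum_{m_x=0}\tilde m_x}+R_\eta,
\label{beta}\\
w\kappa\av{S}&=\Av{\frac1V\sum_xD_x\zeta_x^2+wM\mathbf 1_{m_{\tilde X}=0}}+R_\zeta .
\label{bzeta}
\end{align}
Here $R_\eta$ and $R_\zeta$ are the mean rates at which resets lower $E(\eta)$ and $E(\zeta)$.

Every reset lowers $E(\eta)$ to zero. Let $R'_\eta$ be the part of $R_\eta$ due to resets that change $\tilde X$. When $B<b$, each chipping move is followed at once by a reset that removes the energy $\kappa$ and keeps $\tilde X$ fixed. Hence $R_\eta\ge R'_\eta+w\kappa\av{S\mathbf 1_{B<b}}$, and Eq.~(\ref{beta}) gives
\begin{align}
J&\equiv\Av{\frac1V\sum_xD_x\eta_x^2+w\sum_{m_x=0}\tilde m_x}+R'_\eta\nonumber\\
&\le wV\Pr(B\ge b).
\label{J}
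\end{align}

\subsection{\label{s4b}Lower bound}

Let $b\le\min(M,M_V)/4$. We compare the three terms of Eq.~(\ref{bzeta}) with those of $J$.

For the first term, note that $|\zeta_x-\eta_x|\le b$. Thus $\zeta_x^2\le4\eta_x^2$ wherever $|\zeta_x|\ge2b$. The remaining sites other than $\tilde X$ contribute at most $U_{2b}$ to $\sum_xD_x\zeta_x^2$. If $|\zeta_{\tilde X}|<2b$, then $m_{\tilde X}>2b$, and $\tilde X$ contributes at most $(2b)^{2-\alpha}\le V(2b)^\theta$.

For the second term, it is enough that $M\le4\tilde m_{\tilde X}$.

For the third, only resets that change $\tilde X$ affect $\zeta$. Consider one that moves $\tilde X$ to $X$. Let $\psi(y)=G(y-X)-G(y-\tilde X)$ and $a=E(\delta_X-\delta_{\tilde X})>0$. The function $\psi$ equals $a$ at $X$ and $-a$ at $\tilde X$, and is harmonic elsewhere. Therefore $|\psi|\le a$. The reset lowers $E(\zeta)$ by $M\sum_ym_y\psi(y)\le M^2a$. Just before it, both $m$ and $\tilde m$ are condensed, so
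\[
\sum_y\eta_y\psi(y)\ge2(M-2b)a\ge Ma .
\]
By the Cauchy--Schwarz inequality for the form $E$, the square of the left side is at most $4aE(\eta)$. The reset thus lowers $E(\eta)$ by at least $M^2a/4$. It follows that $R_\zeta\le4R'_\eta$.

Combining the three comparisons with Eqs.~(\ref{U}) and (\ref{J}), we obtain
\begin{equation}
w\kappa sV\le4wV\Pr(B\ge b)+Cb^\theta .
\end{equation}
Take $b=\lfloor c_1\min(M,M_V)\rfloor$ with a small constant $c_1$. Then $b^\theta\le c_1^\theta V$ for $\alpha<2$, and $b^\theta=1$ for $\alpha\ge2$. By Eq.~(\ref{s}) the last term is at most half of the left side. Hence $\Pr(B\ge b)\ge c$, which proves the lower bound in Eq.~(\ref{R1}).

Suppose also that $\alpha<2$ and $M\ge M_V$. Equation~(\ref{BK}) gives $\Pr(B_K\ge b)\le C(K/M_V)^{\alpha/2}$. If $K$ is a small constant times $M_V$, then $B>B_K$ with probability at least $c$. On this event the second largest mass exceeds $K$. Its mean therefore lies between $cM_V$ and $\av{B}$.

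\subsection{\label{s4c}Upper bound}

Since $B\le M$, it remains to show $\av{B}\le CM_V$ for $\alpha<2$.

First let $\alpha<1$. By Eq.~(\ref{BK}), $\av{B_{M_V}}\le CM_V$. For $K=2^kM_V$ with $k\ge1$, take $\Lambda=\lfloor K/4\rfloor$. The difference $B_K-B_{K/2}$ is either zero or larger than $2\Lambda$, so it is at most $2(B_K-\Lambda)_+$. By Eq.~(\ref{key}) its mean is at most $CV^2K^{\alpha-1}$. The sum over $k$ is at most $CV^2M_V^{\alpha-1}=CM_V$.

Now let $1\le\alpha<2$, and put $B'=M-m_{\tilde X}\ge B$. Summing over the occupied sites other than $\tilde X$, we have $\sum\eta_x\ge B'-b$ and $\sum m_x^\alpha\le B'^\alpha$. When $B\ge2b$, the Cauchy--Schwarz inequality gives
\[
\sum_xD_x\eta_x^2\ge(B'-b)^2/B'^\alpha\ge b^{2-\alpha}/4 .
\]
Equation~(\ref{J}) then implies
\begin{equation}
\Pr(B\ge2b)\le4w(M_V/b)^{2-\alpha}\Pr(B\ge b).
\end{equation}
This also holds for $b\ge M/2$, where the left side vanishes. With $b_0=\lceil(16w)^{1/(2-\alpha)}M_V\rceil$ we get $\Pr(B\ge2^kb_0)\le4^{-k}$, so $\av{B}\le5b_0$. The proof of (i) is complete.

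\section{\label{s5}Mass distribution in one dimension}

On a ring the masses can be viewed as spacings between points. We set this up in Sec.~\ref{s5a}, and use it to finish the proof of (ii) in Sec.~\ref{s5b} and to prove (iii) in Sec.~\ref{s5c}.

\subsection{\label{s5a}Masses as spacings}

Place $V$ markers at positions $h_i$ on a ring of $M$ points, so that site $i$ is an arc of length $m_i=h_i-h_{i-1}$. A transfer of mass between sites $i$ and $i+1$ moves only $h_i$. In the steady state we take $h_0$ uniform and independent of the masses. Let $n(z)$ be the number of markers at $z$, and $\sigma(z)=\min(n(z),1)$. Then $\sum_zn(z)=V$ and $\sum_z\sigma(z)=S$.

Under chipping, each occupied point sends one marker one step to the left at rate $w/2$, and one to the right at the same rate. A hop of arc $i$ moves one of its two end markers to the other end, each choice having rate $D_i/2$. The two choices cancel in the drift of a sum over markers:
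\begin{equation}
\LL\sum_if(h_i)=w\sum_z\sigma(z)\Delta f(z).
\label{lin}
\end{equation}
Here $\Delta$ acts on the ring of $M$ points.

For an even function $\gamma$ with $\gamma(0)=0$, let $\Psi_\gamma=\frac12\sum_{i,j}\gamma(h_i-h_j)$. Moving a marker from $z$ to $z'$ changes $\Psi_\gamma$ by $(\gamma*n)(z')-(\gamma*n)(z)-\gamma(z'-z)$, where $*$ is convolution. The same cancellation gives
\begin{align}
\LL\Psi_\gamma={}&w\sum_{z,z'}\sigma(z)n(z')\Delta\gamma(z-z')\nonumber\\
&-wS\gamma(1)-\sum_iD_i\gamma(m_i).
\label{quad}
\end{align}
For $\gamma_0(z)=z(1-z/M)$, $0\le z\le M$, we have $\Delta\gamma_0=\delta_0-1/M$, and so
\begin{equation}
\LL\Psi_{\gamma_0}=w(V-S)-w\kappa S/\rho-T .
\label{psi0}
\end{equation}
The average of this equation reproduces Eq.~(\ref{sum}).

\subsection{\label{s5b}The power law and its cutoff}

Let $K$ be an integer with $1\le K\le\min(M/3,M_V)$. Choose $\gamma$ so that $\Delta\gamma=p-1/M$, where $p$ is the uniform distribution on $|z|\le K$. Summing second differences gives $\gamma(z)\le z^2/(2K+1)$. Also $\gamma\le\gamma_0$, because $\gamma-\gamma_0$ is convex on $[0,M]$ and vanishes at both ends. Define
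\[
\Pi_K=\sum_{|z-z'|\le K}\sigma(z)n(z').
\]
We average Eq.~(\ref{quad}), using the first bound on $\gamma$ for $m_i\le K$ and the second for $m_i>K$. The result is
\begin{equation}
w\av{\Pi_K}\le wVs\Big(1+\frac{3K}\rho\Big)+\av{U_K}+3K\av{T_K}.
\label{Pi}
\end{equation}
By Eqs.~(\ref{U}) and (\ref{TK}), $\av{\Pi_K}\le CV(K/\rho+K^\theta)$.

Let $k_z$ be the number of occupied points among $z-K+1,\ldots,z$. Then $\sum_zk_z=KS$ and $\sum_zk_z^2\le K\Pi_K$. The number of $z$ with $k_z>0$ is $\sum_i\min(m_i,K)$. The Cauchy--Schwarz inequality, applied to the sum over $z$ and the average together, gives $K(sV)^2\le V\av{\min(m,K)}\av{\Pi_K}$. With Eq.~(\ref{s}) this becomes
\begin{equation}
\av{\min(m,K)}\ge c\min(\rho,K^{1-\theta}).
\label{low}
\end{equation}

Let $\alpha<2$. Then $m_*\le M$, and the right side of Eq.~(\ref{low}) is $cK^{\alpha/2}$ for $K\le m_*/3$. Summing Eq.~(\ref{R2a}) gives $\av{\min(m,K)}\le CK^{\alpha/2}$. For an integer $A$ with $AK\le m_*/3$, therefore,
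\begin{align*}
AK\Pr(m\ge K)&\ge\av{\min(m,AK)-\min(m,K)}\\
&\ge(cA^{\alpha/2}-C)K^{\alpha/2}.
\end{align*}
Taking $A$ to be a large constant proves Eq.~(\ref{R2b}).

\subsection{\label{s5c}No aggregate below the critical mass}

Let $V\to\infty$ with $M/M_V\to0$, so that $\epsilon=M^\theta/V\to0$. Fix $0<r<1/4$. In this subsection constants may also depend on $r$ and on their subscripts. Put $f(z)=\cos[\pi z/(2rM)]$ for $|z|\le rM$ and $f=0$ elsewhere, and let $Y=V^{-1}\sum_if(h_i)$. Given $m_X\ge4rM$, the support of $f$ lies inside the longest arc with probability at least $r$, for large $M$. So it suffices to show that $\Pr(Y=0)\to0$.

Since $M^2\Delta f\ge-Cf$ and $\sigma\le n$, Eq.~(\ref{lin}) gives
\begin{equation}
M^2\LL Y\ge-CY .
\label{Y}
\end{equation}
Let $g$ solve $M^2\Delta g=1-f/\bar f$ with $g(0)=0$, where $\bar f\ge c$ is the mean of $f$. Its increments are at most $C/M$ in size. The quantity $Z=V^{-1}\sum_ig(h_i)$ obeys $M^2\LL Z\ge wS/V-CY$. Now fix $K\ge1$ and set
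\[
Q=\frac{\Psi_{\gamma_0}}{VM^2}+\Big(2+\frac Kw\Big)Z-Q_0 .
\]
The first two terms are bounded, so the constant $Q_0$ can be chosen to make $-C_K\le Q\le0$. By Eqs.~(\ref{psi0}) and (\ref{TK}),
\begin{equation}
M^2\LL Q\ge w-T_K/V-C_KY .
\label{Q}
\end{equation}

For $\delta>0$, choose a smooth nonincreasing $\varphi$ with $\varphi(0)=1$, $\varphi(y)=0$ for $y\ge\delta$, and $|y\varphi'(y)|\le\delta$. This is possible because $\int dy/y$ diverges at zero. A transfer of mass $q$ changes $Q$ and $Y$ by at most $C_Kq/(VM)$. By Taylor's theorem,
\[
\big|\LL[Q\varphi(Y)]-\varphi\,\LL Q-Q\varphi'\,\LL Y\big|\le C_{K,\delta}\frac{U_M+wS}{V^2M^2}.
\]
We multiply by $M^2$ and average. By Eq.~(\ref{U}) the right side becomes at most $C_{K,\delta}\epsilon$. Since $Q\varphi'\ge0$, Eq.~(\ref{Y}) gives $M^2Q\varphi'\LL Y\ge-C_K\delta$. Equations~(\ref{Q}) and (\ref{TK}) then lead to
\begin{equation}
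w\Pr(Y=0)\le CK^{-\alpha/2}+C_K\delta+C_{K,\delta}\,\epsilon .
\end{equation}
Letting $\epsilon\to0$, then $\delta\to0$, then $K\to\infty$ shows that $m_X/M\to0$ in probability.

The converse concerns only $\alpha<2$. If $m_X\le rM$, then $B_{rM}\ge3M/4$. By Eq.~(\ref{BK}) this has probability at most $Cr^{\alpha/2}(M_V/M)^\theta$, with $C$ independent of $r$. So $m_X/M$ cannot tend to zero along a sequence on which $M/M_V$ is bounded below. This proves (iii).

\section{\label{s6}Phase transition at $\alpha=2$}

Let $d=1$ and $\alpha=2$. Since $m/\rho$ has mean $1$, limits $\xi$ as in (iv) exist. Equation~(\ref{low}) with $K=\lfloor\rho\rfloor$ shows that $\Pr(\xi>0)>0$.

The value $w=1/2$ comes from a single site. Suppose that its two neighbors are occupied and do not hop. Its mass then increases by one at rate $w$. If $m>0$, it also decreases by one at rate $w$ and drops to zero at rate $m^{-2}$. Thus
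\begin{equation}
\LL m^2=\begin{cases}2w-1&\text{for }m>0,\\ w&\text{for }m=0.\end{cases}
\label{single}
\end{equation}
We show that the sign of $2w-1$ also decides the behavior of the full system.

\subsection{The case $w>1/2$}

At $\alpha=2$, $U_K$ is the number of sites with $0<m\le K$. Each such arc supplies two off-diagonal terms to $\Pi_K$, and the diagonal terms add up to $V$. Hence $\Pi_K\ge V+2U_K$, and Eq.~(\ref{Pi}) gives
\begin{align*}
w(1-s)&+(2w-1)\Pr(0<m\le K)\\
&\le3wK/\rho+3\av{(K/m)\mathbf 1_{m>K}}.
\end{align*}
Take $K=\lfloor\delta\rho\rfloor$, with $\delta>0$ not an atom of $\xi$, and pass to the limit:
\[
\min(w,2w-1)\Pr(\xi\le\delta)\le3w\delta+3\av{(\delta/\xi)\mathbf 1_{\xi>\delta}} .
\]
The right side vanishes as $\delta\to0$ by dominated convergence. Therefore $\Pr(\xi=0)=0$.

\subsection{The case $w<1/2$}

We assume $\Pr(\xi=0)=0$ and derive a contradiction. Choose $\delta>0$ so that $\Pr(m\le\delta\rho)\le1/16$ far enough along the sequence. Unroll the markers onto the integers, with $h_{j+V}=h_j+M$. Call a configuration \emph{good} if $\delta\rho<m_1\le4\rho$ and
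\[
|h_j-h_1|\ge|j-1|\,\delta\rho/2\quad\text{for all }j .
\]

The maximal ergodic inequality states that, for a stationary nonnegative sequence of mean $u$, the probability that some initial segment has average above $v$ is at most $u/v$. We apply it with $v=1/2$ to the indicators of $m_j\le\delta\rho$, along $j=2,3,\ldots$ and along $j=1,0,\ldots$. Each application excludes an event of probability at most $1/8$. Also $\Pr(m_1>4\rho)\le1/4$. A configuration is therefore good with probability at least $1/2$.

Call a hop \emph{good} if it starts from a good configuration and moves $h_0$ onto $h_1$. Good hops occur at mean rate at least $1/(64\rho^2)$.

Measure time from a good hop, and let $z_0$ be the common position of $h_0$ and $h_1$. Put $\ell=\delta\rho/A$, with a constant $A>1$, and define
\[
Y=\sum_{j\ne0,1}e^{-|h_j-z_0|/\ell},\qquad Z=\sum_{j=0,1}(h_j-z_0)^2 .
\]
Initially $Z=0$. The periodic images of $h_0$ have landed on those of $h_1$, so initially $Y\le4/(e^{A/2}-1)$.

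Stop the process at the time $t^*$ when the first of the following happens: site $0$ or site $2$ is about to hop; $Y\ge1/e$; $Z\ge\ell^2/4$; the time reaches $t_0=c_2\ell^2$. Before $t^*$, the markers $h_0$ and $h_1$ are within $\ell/2$ of $z_0$, and all others are farther than $\ell$. Hence $m_0,m_2>\ell/2$ and $m_1<\ell$.

The first event thus has rate at most $8/\ell^2$. Up to $t^*$, the cancellation behind Eq.~(\ref{lin}) applies separately to the pair $h_0,h_1$ and to the other markers. For $\ell\ge1$ it gives $\LL Y\le wY/\ell^2$ and $\LL Z\le2w$. By optional stopping,
\[
\Pr(t^*<t_0)\le8c_2+\frac{4e^{1+wc_2}}{e^{A/2}-1}+8wc_2 .
\]
We fix $c_2$ small and $A$ large so that this is at most $1/2$. Then $\av{t^*}\ge t_0/2$.

Let $t_e$ be the time that site $1$ spends empty before $t^*$. Its mass starts at zero and obeys Eq.~(\ref{single}), so
\[
0\le\av{m_1(t^*)^2}=w\av{t_e}-(1-2w)\av{t^*-t_e}.
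\]
It follows that $\av{t_e}\ge(1-2w)t_0/2$, whichever good hop we started from.

No further good hop can occur before $t^*$, since $m_1<\ell<\delta\rho$. The periods that follow different good hops are therefore disjoint. Multiplying their rate by the mean empty time in each, we obtain
\begin{equation}
\Pr(m=0)\ge\frac{(1-2w)\,c_2\,\delta^2}{128A^2}.
\end{equation}
This positive bound is independent of $\rho$ and $V$, which contradicts $\Pr(\xi=0)=0$. This proves (iv).

\section{Summary and conclusions}

We have shown that for $0<\alpha<2$ one cluster takes almost all of the mass exactly when $M\gg V^{2/(2-\alpha)}$, in every dimension. In one dimension no cluster holds a finite fraction of the mass when $M\ll V^{2/(2-\alpha)}$, and all the exponents of Eq.~(\ref{exps}) are established by two-sided bounds. At $\alpha=2$ the ring has two high density phases, separated by $w=1/2$.

The proof also explains why the critical mass does not depend on the dimension. The lattice enters Eq.~(\ref{move}) only through $\kappa=1-1/V$. In the presence of an aggregate, chipping supplies energy at a rate of order $V$, while the hops of another mass $m$ remove it at rate $m^{2-\alpha}/V$. The two balance when $m^{2-\alpha}\sim V^2$.

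Some questions remain open. For $d\ge2$ we have not proved the lower bound in Eq.~(\ref{R2b}), the vanishing of $m_X/M$ below the critical mass, or the transition at $\alpha=2$. The point $w=1/2$ is not covered by Eq.~(\ref{R4}). Finally, our bounds fix the exponents but not the scaling functions.

\end{document}
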